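\documentclass[11pt]{article}

\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand{\Probe}{\mathsf{Probe}}
\newcommand{\Split}{\mathsf{Split}}

\title{Optimal-Query Algorithms for Testing\\ Matroid $k$-Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $M$ be a matroid on $n$ elements, accessed through an independence oracle,
and let $k\ge3$.  We determine how many queries are needed to test whether $M$
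is $k$-connected in the sense of Tutte.  For $n\ge2k-2$, we give a deterministic
algorithm using $O\bigl(k^5\binom n{k-1}\bigr)$ queries and time.  On the other
hand, $\frac13\binom n{k-1}$ queries are necessary even with randomization and a
rank oracle.  The query complexity is therefore $\Theta(n^{k-1})$ for every
fixed $k\ge3$, and the same holds for vertical and cyclic connectivity.  For
$k=3$, this improves the cubic algorithm of Bixby and Cunningham from 1979.  As
an application, a connected matroid can be decomposed into $3$-connected pieces
with $O(n^2)$ queries.  The usual method guesses $k-2$ elements on one side of a
separation and searches an exchange graph for each guess.  We guess only $k-3$
elements, and then find all maximal cuts of rank one by a single partition
refinement of quadratic cost.
\end{abstract}

\section{Introduction}

\paragraph{Problem and motivation.}
Tutte's notion of connectivity~\cite{Tut66} underlies much of the structure
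theory of matroids.  Let $M$ be a matroid on a set $E$ of $n$ elements, with
rank function $r$, and put $\lambda(S)\coloneqq r(S)+r(E\setminus S)-r(E)$.  A
set $S$ is a \emph{separation} if $\lambda(S)<\min\{|S|,|E\setminus S|\}$, and
its \emph{order} is $\lambda(S)+1$.  The matroid is \emph{$k$-connected} if it
has no separation of order less than $k$.  The problem Matroid $k$-Connectivity
asks us to output such a separation or to report that there is none.  Finding
separations of order two and three is the basic step of decomposition
algorithms, such as those built on Seymour's theorem for regular
matroids~\cite{Sey80,Tru92}.  Our access to $M$ is an oracle that tells us
whether a given set is independent.

For fixed $k$, the problem reduces to Matroid Intersection~\cite{Cun73,BC95}.
To find a separation of order $k-1$, one guesses $k-1$ elements on one side and
$k-2$ on the other.  The first set can be drawn from a pool of constant size.
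For each guess, a constant number of searches in an exchange graph decides
whether a separation respects it.  This gives $O(n^{k-2})$ searches of $O(n^2)$
queries each, or $O(n^k)$ queries in total.

For $k=3$, this baseline has the same cubic order as the algorithms of Bixby and
Cunningham~\cite{BC79} and Truemper~\cite{Tru92}.  Rajan~\cite{Raj87} studied
the case $k=4$.  We know of no published bound below $O(n^k)$ for any $k\ge3$.
The obvious obstruction is smaller by a factor of $n$: a $k$-connected matroid
on at least $2k-2$ elements has no circuit of size $k-1$, and there are
$\binom n{k-1}$ places where one could hide.  The question is whether large
separations are harder to find than these smallest ones.

\paragraph{Related work and alternative approaches.}
For $k=2$, the components of $M$ can be read from the fundamental graph of any
base with $O(n^2)$ queries~\cite{Cun73,Kro77}.  Aprile and Ronco~\cite{AR26}
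recently reduced this to $O(n\log n)$, which is optimal for computing the
components.  When $k$ is part of the input, Jensen and Korte~\cite{JK82} showed
that polynomially many queries do not suffice.

One could speed up each search in the baseline.  The reachability algorithms of
Blikstad, van den Brand, Mukhopadhyay, and Nanongkai~\cite{BBMN21} would give
$\widetilde O(n^{k-1/2})$ randomized and $\widetilde O(n^{k-1/3})$ deterministic
queries, where $\widetilde O$ hides polylogarithmic factors.  We take a
different route and reduce the number of searches.

For a binary matroid, the separations of order two are the splits of a
fundamental graph, and splits can be found in quadratic and even linear
time~\cite{MS94,Dah00,CMR12}.  For a general matroid, the graph alone is not
enough.  The edges across a cut may form a complete bipartite graph although the
cut has large rank.

\paragraph{Our results.}
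We show that the smallest separations account for the full cost of the problem.

\begin{theorem}\label{thm:main}
Let $k\ge3$ and $n\ge2k-2$.  Matroid $k$-Connectivity
\begin{enumerate}
\item admits a deterministic algorithm using $O\bigl(k^5\binom n{k-1}\bigr)$
independence queries and time; and
\item requires at least $\frac13\binom n{k-1}$ queries from every randomized
algorithm with error probability at most $1/3$, even if rank queries are
allowed.
\end{enumerate}
In particular, its query complexity is $\Theta(n^{k-1})$ for every fixed
$k\ge3$.
\end{theorem}

The assumption on $n$ loses nothing, since no separation has order above $n/2$.
The lower bound uses a standard hidden-circuit instance, so the new content is
the algorithm.  It also gives $\Theta(n^{k-1})$ for vertical and cyclic
$k$-connectivity (Theorem~\ref{thm:vertical}), and a decomposition into
$3$-connected pieces with $O(n^2)$ queries (Theorem~\ref{thm:decomposition}).
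We do not treat the decision problem for $k=2$, where the question of a
superlinear lower bound~\cite{AR26} is still open as far as we know.

Our algorithm guesses only $k-3$ elements on the second side.  After these have
been linked to the first side by augmenting paths, the separations we seek
correspond to vertex sets whose entering arcs have rank exactly one.  We call
these sets \emph{tight}.  They resemble the subtrees of a dominator tree, with a
complete bipartite set of arcs in place of the dominating vertex.  The rank of
such a set of arcs depends on double exchanges, of which there can be
$\Theta(n^4)$.

Two facts let us test only $O(n^2)$ double exchanges.  First, in a suitable
search forest, every tight set hangs from a group of siblings.  Second, each
outside vertex defines an equivalence relation on such a group, and a tight set
cannot meet two of its classes.  We refine a partition according to these
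relations.  Each query is charged to a pair of vertices that lie in different
parts at the end.

Several ingredients are classical.  The linking step is the matroid-intersection
form of Tutte's linking theorem~\cite{Tut65}, and the choice of guesses follows
an idea from Even's vertex-connectivity test~\cite{Eve75}.  Search orders are
used to locate graph splits in~\cite{MS94,Dah00,CMR12}.  Charging a partition
refinement to separated pairs, and the recursion in
Section~\ref{sec:decomposition}, are modeled on the modular-decomposition
algorithm of Ehrenfeucht, Gabow, McConnell, and Sullivan~\cite{EGMS94}.

\paragraph{Organization.}
Section~\ref{sec:prelim} collects facts about base exchanges.
Section~\ref{sec:reduction} turns the search for a separation into a search for
tight sets, and Section~\ref{sec:refinement} computes these sets.
Section~\ref{sec:bounds} derives the upper and lower bounds.
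Section~\ref{sec:decomposition} treats the decomposition problem.

%----------------------------------------------------------------

\section{Preliminaries}\label{sec:prelim}

We follow Oxley~\cite{Oxl11} for basic matroid terminology.  We abbreviate
$X\cup\{e\}$ to $X+e$, $X\setminus\{e\}$ to $X-e$, and $E\setminus X$ to
$\overline X$.  The dual matroid $M^*$ has rank function
$r^*(X)=|X|-r(E)+r(\overline X)$, so
\begin{equation}\label{eq:lambda}
    \lambda(X)=r(X)+r^*(X)-|X|.
\end{equation}
The function $\lambda$ is symmetric and submodular, and it is the same for $M$
and $M^*$.

\begin{definition}[$\sigma$-separation]
Let $\sigma$ be one of the functions $|\cdot|$, $r$, and $r^*$.  A set $S$ is a
\emph{$\sigma$-separation} if $\lambda(S)<\min\{\sigma(S),\sigma(\overline S)\}$.
Its \emph{order} is $\lambda(S)+1$.  For these three choices of $\sigma$,
respectively, $M$ is \emph{$k$-connected}, \emph{vertically $k$-connected}, or
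\emph{cyclically $k$-connected} if it has no $\sigma$-separation of order less
than $k$.
\end{definition}

In each case $\sigma$ is the rank function of a matroid on $E$.  We call $X$
\emph{$\sigma$-independent} if $\sigma(X)=|X|$.

\paragraph{Independence-oracle access.}
The greedy algorithm finds a base, or evaluates $r(X)$ or $r^*(X)$, with $O(n)$
queries.  Once $r(E)$ is known, one query decides whether a set is a base of
$M$.  The same is true for $M^*$, by taking complements.  In running times, a
query counts as one step.  Each of our queries differs from a stored set in at
most four elements.

\paragraph{Base exchanges.}
For the rest of this section, let $B$ be a base of a matroid $N$ on $E$.  An
\emph{exchange pair} is a pair $(x,y)$ with $x\in B$ and $y\notin B$ such that
$B-x+y$ is a base.  Its \emph{tail} is $x$ and its \emph{head} is $y$.  It
\emph{enters} a set $X$ if $x\notin X$ and $y\in X$.  The \emph{surplus} of $X$
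is
\[
    \rho_B(X)\coloneqq r_N(X)-|B\cap X|\ge0.
\]
Part (i) of the next lemma is the defining property of fundamental circuits.
Part (ii) is a special case of~\cite[Theorem~39.13]{Sch03}.

\begin{lemma}\label{lem:exchange}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item For $I\subseteq B$ and $y\notin B$, we have $y\in\cl(I)$ if and only if
there is no exchange pair $(x,y)$ with $x\in B\setminus I$.  Hence $\rho_B(X)=0$
if and only if no exchange pair enters $X$.
\item Let $(x_1,y_1),\dots,(x_p,y_p)$ be disjoint exchange pairs such that
$(x_a,y_b)$ is not an exchange pair whenever $a<b$.  Then
$(B\setminus\{x_1,\dots,x_p\})\cup\{y_1,\dots,y_p\}$ is a base.
\end{enumerate}
\end{lemma}

Let $(u,w)$ and $(u,w')$ be exchange pairs, and let $x\in E$.  We write
$w\not\sim_{u,x}w'$ if $x\in B-u$, $w\ne w'$, and $B-u-x+w+w'$ is a base.
Otherwise we write $w\sim_{u,x}w'$.  Deciding which holds takes at most one
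query.

\begin{lemma}\label{lem:equivalence}
The relation $\sim_{u,x}$ is an equivalence relation on the heads of the
exchange pairs with tail $u$.  If neither $(x,w)$ nor $(x,w')$ is an exchange
pair, then $w\sim_{u,x}w'$.
\end{lemma}

\begin{proof}
Both claims are trivial unless $x\in B-u$.  In that case the heads are nonloops
of the rank-two matroid $N/(B-u-x)$, and $\sim_{u,x}$ says that two of them are
equal or parallel there.  For the second claim, $B-u-x+w+w'$ lies in $\cl(B-x)$,
so it is not a base.
\end{proof}

\begin{lemma}[Surplus one]\label{lem:surplus}
Let $R$ and $W$ be the sets of tails and heads of the exchange pairs entering
$X$.
\begin{enumerate}[label=(\roman*)]
\item If $\rho_B(X)=1$, then every member of $R\times W$ is an exchange pair,
and $w\sim_{u,x}w'$ for all $u\in R$, $x\notin X$, and $w,w'\in W$.
\item Suppose that some $u\in R$ forms an exchange pair with every member of
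$W$, and that $w\sim_{u,x}w'$ for all $x\notin X$ and $w,w'\in W$.  Then
$\rho_B(X)=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) No base has $|B\cap X|+2$ elements in $X$.  Suppose that $(x,y)$ and
$(x',y')$ are exchange pairs entering $X$, but $(x,y')$ is not an exchange pair.
Then the two pairs are disjoint, and Lemma~\ref{lem:exchange}(ii) produces such
a base.  So would any instance of $w\not\sim_{u,x}w'$.

(ii) Fix $w\in W$ and let $B'\coloneqq B-u+w$.  Consider $y\in X\setminus B'$.
If $y\notin W$, then $y\in\cl(B\cap X)$ by Lemma~\ref{lem:exchange}(i).  If
$y\in W$, then by assumption $B'-x+y$ is not a base for any
$x\in B'\setminus X$, so $y\in\cl(B'\cap X)$.  Thus $B'\cap X$ spans $X$, and
$r_N(X)=|B\cap X|+1$.
\end{proof}

%----------------------------------------------------------------

\section{Reduction to tight sets}\label{sec:reduction}

We first express $\lambda$ through a directed graph defined by a base of $M$ and
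a base of $M^*$.  We then show that one family of cuts in this graph contains a
separation whenever the guess is right.

\subsection{Frames and their exchange graphs}

Put $M_1\coloneqq M$ and $M_2\coloneqq M^*$.  Let $T,Z\subseteq E$ be disjoint,
and let $U\coloneqq E\setminus(T\cup Z)$.

\begin{definition}[Frame]
A \emph{$(T,Z)$-frame} is a pair $(B_1,B_2)$ such that $B_i$ is a base of $M_i$,
$T\subseteq B_1\cap B_2$, and every element of $U$ lies in exactly one of $B_1$
and $B_2$.  The \emph{type} of $y\in U$ is the index $i$ with $y\notin B_i$.
The \emph{exchange graph} of the frame has vertex set $Z\cup U$.  It has an arc
$(x,y)$ if $y\in U$ has type $i$ and $(x,y)$ is an exchange pair for $B_i$ in
$M_i$.
\end{definition}

Every base $B$ of $M$ gives the $(\emptyset,Z)$-frame $(B,\overline B)$.  The
exchange graph of a frame can be built with $O(n^2)$ queries.

\begin{lemma}\label{lem:identity}
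For every $(T,Z)$-frame and every $X\subseteq U$,
\[
    \lambda(T\cup X)=|T|+\rho_{B_1}(T\cup X)+\rho_{B_2}(T\cup X).
\]
In particular, $\lambda(T\cup X)\ge|T|$, with equality if and only if no arc
enters $X$.
\end{lemma}

\begin{proof}
We have $|B_1\cap(T\cup X)|+|B_2\cap(T\cup X)|=2|T|+|X|$, so the identity
follows from~\eqref{eq:lambda}.  Since $T\subseteq B_i$, the exchange pairs for
$B_i$ that enter $T\cup X$ are exactly the arcs that enter $X$ at a vertex of
type $i$.  Now apply Lemma~\ref{lem:exchange}(i).
\end{proof}

\begin{lemma}[Augmentation]\label{lem:augment}
Given a $(T,Z)$-frame, its exchange graph, and a vertex $t\in U$ reachable from
$Z$, one can compute a $(T+t,Z)$-frame in $O(n^2)$ time without queries.
\end{lemma}

\begin{proof}
Take a shortest path from $Z$ to $t$.  For each arc $(x,y)$ on it, replace $x$
by $y$ in $B_i$, where $i$ is the type of $y$.  For fixed $i$, these arcs are
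disjoint exchange pairs for $B_i$.  As the path is shortest, no tail forms an
exchange pair with a later head.  By Lemma~\ref{lem:exchange}(ii), both new sets
are bases.

An interior vertex of type $i$ joins $B_i$.  It leaves $B_{3-i}$, because it is
the tail of the next arc and lay only in that base.  The vertex $t$ joins one
base and stays in the other.  No other element outside $Z$ moves.
\end{proof}

\begin{definition}[Tight set]
Given a $(T,Z)$-frame, let $V$ be the set of vertices of $U$ reachable from $Z$,
and let $A\coloneqq E\setminus(Z\cup V)$.  A set $X\subseteq V$ is \emph{tight}
if $\lambda(A\cup X)=|T|+1$.
\end{definition}

No arc enters $A\setminus T$.  Hence $\lambda(A)=|T|$, and tight sets are
nonempty.  The following theorem is the core of the paper and is proved in
Section~\ref{sec:refinement}.

\begin{theorem}\label{thm:tight}
The maximal tight sets partition $V$.  Given the frame and its exchange graph,
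they can be computed in $O(n^2)$ time with at most $\frac32\Delta$ queries.
Here $\Delta\le n^2$ is the number of pairs $(x,y)\in(Z\cup V)\times V$ such
that $x$ lies outside the maximal tight set containing $y$.
\end{theorem}

\subsection{From tight sets to separations}

We look for $\sigma$-separations in increasing order.  Those of order one are
easy to find.

\begin{lemma}\label{lem:order-one}
A $\sigma$-separation of order one can be found, if one exists, with $O(n^2)$
queries and time.
\end{lemma}

\begin{proof}
Choose $z$ with $\sigma(\{z\})=1$; if there is no such element, there is no
$\sigma$-separation.  Compute $A$ for an $(\emptyset,\{z\})$-frame.  By
Lemma~\ref{lem:identity}, $A$ is the unique maximal subset of $E-z$ with
$\lambda(A)=0$.  Every $\sigma$-separation of order one has a side avoiding $z$,
so one exists if and only if $\sigma(A)\ge1$.  In that case $A$ is one.
\end{proof}

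For an order $j\ge2$, a \emph{guess} is a pair $(T,Z)$ of disjoint sets with
$|T|=j-2$ and $|Z|=j$.  It \emph{fits} a set $S$ if $T\subseteq S$,
$Z\subseteq\overline S$, and both $T$ and $Z$ are $\sigma$-independent.
Algorithm~\ref{alg:probe} examines one guess.

\begin{algorithm}[ht]
\caption{$\Probe(T,Z)$ for a guess of order $j$}\label{alg:probe}
\lIf{$\sigma(Z)<j$}{\Return $\bot$}
start with an $(\emptyset,Z)$-frame\;
\ForEach{$t\in T$}{
    build the exchange graph of the current frame\;
    \lIf{$t$ is not reachable from $Z$}{\Return $\bot$}
    augment the frame with $t$ by Lemma~\ref{lem:augment}\;
}
build the exchange graph, and compute $A$ and the maximal tight sets\;
\ForEach{maximal tight set $X$}{
    \lIf{$\sigma(A\cup X)\ge j$}{\Return $A\cup X$}
}
\Return $\bot$\;
\end{algorithm}

\begin{lemma}\label{lem:probe}
$\Probe(T,Z)$ uses $O(jn^2)$ queries and time, and every set it returns is a
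$\sigma$-separation of order $j$.  Suppose that $M$ has no $\sigma$-separation
of order less than $j$ and that $(T,Z)$ fits a $\sigma$-separation $S$ of order
$j$.  Then $\Probe(T,Z)$ returns a set.
\end{lemma}

\begin{proof}
The procedure builds at most $j-1$ graphs, applies Theorem~\ref{thm:tight} once,
and evaluates $\sigma$ at most $n$ times.  A returned set has $\lambda=j-1$ and
$\sigma\ge j$, and its complement contains $Z$.  This proves the first sentence.

Now let $(T,Z)$ fit $S$.  Suppose that some $t\in T$ is unreachable in the
current $(T',Z)$-frame.  The set $A$ of that frame has $\lambda(A)=|T'|$,
contains the $\sigma$-independent set $T'+t$, and avoids $Z$.  It is thus a
$\sigma$-separation of order $|T'|+1<j$, a contradiction.

Hence we reach a $(T,Z)$-frame.  Its set $A$ satisfies $\lambda(A)=j-2$, and
Lemma~\ref{lem:identity} gives $\lambda(A\cap S)\ge j-2$.  By submodularity,
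\[
    \lambda(A\cup S)\le\lambda(A)+\lambda(S)-\lambda(A\cap S)\le j-1.
\]
Since $A\cup S$ contains $S$ and avoids $Z$, it is a $\sigma$-separation.  Its
order cannot be less than $j$, so $\lambda(A\cup S)=j-1$.  Thus $S\setminus A$
is tight.  The maximal tight set $X$ containing it has
$\sigma(A\cup X)\ge\sigma(S)\ge j$.
\end{proof}

%----------------------------------------------------------------

\section{Computing the maximal tight sets}\label{sec:refinement}

Fix a frame, and let $D$ be the subgraph of its exchange graph induced by
$Z\cup V$.  For $X\subseteq V$, the exchange pairs for $B_i$ that enter
$A\cup X$ are exactly the arcs of $D$ that enter $X$ at a vertex of type $i$.
By Lemma~\ref{lem:identity}, $X$ is tight if and only if
\begin{equation}\label{eq:tight}
    \rho_{B_1}(A\cup X)+\rho_{B_2}(A\cup X)=1.
\end{equation}
When $w$ and $w'$ have type $i$, the relation $w\sim_{u,x}w'$ refers to the base
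$B_i$ of $M_i$.

\subsection{Bundles}

Order the vertices of $D$ by a breadth-first search from $Z$.  The \emph{parent}
of $y\in V$ is its first in-neighbor in this order.  Parents precede their
children, so they define a forest rooted at $Z$.  We count each vertex among its
own ancestors and descendants.

A \emph{top} of a set $X\subseteq V$ is a vertex of $X$ whose parent is not in
$X$.  Following parents from any vertex of $X$, we stay in $X$ until we meet a
top.

\begin{definition}[Bundle]
A nonempty set $X\subseteq V$ is a \emph{bundle} if all its tops have the same
parent $u$ and the same type.  A vertex $x\notin X$ of $D$ \emph{respects} the
bundle $X$ if
\begin{enumerate}[label=(R\arabic*)]
\item every out-neighbor of $x$ in $X$ is a top of $X$; and
\item $w\sim_{u,x}w'$ for all tops $w,w'$ of $X$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{lem:bundle}
A set $X\subseteq V$ is tight if and only if it is a bundle respected by every
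vertex of $D$ outside it.  If $X$ is tight, an outside vertex with an arc into
$X$ has arcs to all tops of $X$.
\end{lemma}

\begin{proof}
Let $X$ be tight, and let $R$ and $W$ be the sets of tails and heads of the arcs
entering it.  By~\eqref{eq:tight}, one surplus is zero and the other is one.
Hence all vertices of $W$ have the same type, and Lemma~\ref{lem:surplus}(i)
shows that the entering arcs are exactly $R\times W$.

Let $u$ be the first vertex of $R$.  The first vertex of $X$ has its parent in
$R$, so $u$ precedes all of $X$.  The in-neighbors of a vertex $w\in W$ lie in
$R\cup X$ and include $u$, so its parent is $u$.  A vertex of $X\setminus W$ has
all its in-neighbors in $X$.  Therefore $W$ is the set of tops and $X$ is a
bundle.  This also gives (R1) and the last claim, while (R2) follows from
Lemma~\ref{lem:surplus}(i).

Conversely, let $X$ be a bundle respected by every outside vertex.  Let its tops
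have parent $u$ and type $i$.  By (R1), the heads of the entering arcs are
exactly the tops.  Thus $\rho_{B_{3-i}}(A\cup X)=0$.  By (R2) and
Lemma~\ref{lem:surplus}(ii), $\rho_{B_i}(A\cup X)=1$.
\end{proof}

\subsection{Splitting a bundle}

Let $X$ be a bundle and let $x\notin X$ be a vertex of $D$.  The operation
$\Split(X,x)$ has three steps.
\begin{enumerate}
\item \emph{Mark} the tops of $X$ and the out-neighbors of $x$ in $X$.
\item Put two marked vertices $w,w'$ in the same \emph{class} if they have the
same parent $p$, have the same type, and satisfy $w\sim_{p,x}w'$.
\item For each class, form a \emph{piece} consisting of the vertices of $X$
whose nearest marked ancestor lies in that class.
\end{enumerate}
The classes are well defined by Lemma~\ref{lem:equivalence}.  Since the tops are
marked, the pieces partition $X$.

\begin{lemma}\label{lem:split}
The pieces produced by $\Split(X,x)$ have the following properties.
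\begin{enumerate}[label=(\roman*)]
\item Each piece is a bundle respected by $x$.
\item A vertex that respects $X$ also respects each piece.
\item Every tight subset of $X$ lies in one piece.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) An unmarked vertex lies in the same piece as its parent.  The common parent
of a class lies outside the piece of that class, since the piece consists of its
proper descendants.  So the tops of a piece are exactly its class, and the piece
is a bundle.  Steps 1 and 2 ensure (R1) and (R2) for $x$.

(ii) Let $x'$ respect $X$.  Its out-neighbors in $X$ are tops of $X$.  These are
marked and hence are tops of their pieces, which gives (R1).  The members of a
class share a parent, so either all of them or none of them are tops of $X$.  In
the first case (R2) is inherited from $X$.  In the second case $x'$ has no arc
to the class, and (R2) follows from Lemma~\ref{lem:equivalence}.

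(iii) Let $Y\subseteq X$ be tight.  Every marked vertex of $Y$ is the head of an
arc entering $Y$, so it is a top of $Y$ by Lemma~\ref{lem:bundle}.

Suppose that some top $w$ of $Y$ is marked.  If $w$ is a top of $X$, then the
common parent of the tops of $Y$ is outside $X$, and all of them are tops of
$X$.  If $w$ is an out-neighbor of $x$, then all of them are out-neighbors of
$x$, by the last claim of Lemma~\ref{lem:bundle}.  Either way, all tops of $Y$
are marked.  They lie in one class because $x$ respects $Y$, and so $Y$ lies in
the piece of that class.

Otherwise no vertex of $Y$ is marked.  The common parent $p$ of its tops then
lies in $X$, and every vertex of $Y$ has the same nearest marked ancestor as
$p$.
\end{proof}

\subsection{The refinement algorithm}

For $z\in Z$ and $i\in\{1,2\}$, let $X_{z,i}$ consist of all descendants of
those children of $z$ that have type $i$.  The nonempty sets $X_{z,i}$ are
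bundles and partition $V$.  Every tight set lies in one of them, since it
consists of descendants of siblings of one type.  Algorithm~\ref{alg:refine}
refines this partition.  For each part $X$ it keeps a list $L(X)$ of the outside
vertices not yet known to respect $X$.

\begin{algorithm}[ht]
\caption{Maximal tight sets by partition refinement}\label{alg:refine}
$\mathcal P\gets$ the family of nonempty sets $X_{z,i}$\;
\lForEach{$X\in\mathcal P$}{$L(X)\gets(Z\cup V)\setminus X$}
\While{$L(X)\ne\emptyset$ for some $X\in\mathcal P$}{
    remove a vertex $x$ from $L(X)$ and run $\Split(X,x)$\;
    \If{there are at least two pieces}{
        replace $X$ in $\mathcal P$ by the pieces\;
        \lForEach{piece $Y$}{$L(Y)\gets L(X)\cup(X\setminus Y)$}
    }
}
\Return $\mathcal P$\;
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
By Lemma~\ref{lem:split}, three invariants hold throughout.  Every part is a
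bundle, every tight set lies in one part, and every vertex of $D$ outside
$X\cup L(X)$ respects the part $X$.

Charge a call $\Split(X,x)$ to the pairs $(x,y)$ with $y\in X$.  A list gains
only vertices of the part being split, and $x\notin X$.  Hence $x$ never returns
to the list of the part containing $y$, and no pair is charged twice.  In
particular, the algorithm terminates.  At that point all parts are tight by
Lemma~\ref{lem:bundle}, so they are exactly the maximal tight sets.  Every
charged pair is counted by $\Delta$, so the sum of $|X|$ over all calls is at
most $\Delta$.

Queries occur only in step 2 of $\Split$.  Group the marked vertices by parent
and type.  Compare each marked vertex with one representative of each class
already found in its group, stopping at the first equivalent one.  Each marked
vertex gets at most one answer ``equivalent'', so there are at most $\Delta$
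such answers in total.  An answer ``not equivalent'' concerns two vertices that
this call puts in different pieces.  That happens at most once for each
unordered pair, so there are at most $\Delta/2$ such answers.

For the running time, store every part in search order.  Apart from the
comparisons, a call then takes $O(|X|)$ time: the groups are formed with buckets
indexed by parent and type, and one scan finds all nearest marked ancestors.
Fewer than $2n$ parts are ever created, and each list is built in $O(n)$ time.
The total is $O(n^2)$.
\end{proof}

%----------------------------------------------------------------

\section{Query bounds}\label{sec:bounds}

A family of guesses of order $j$ is \emph{complete} if, for every
$\sigma$-separation $S$ of order $j$, some member fits $S$ or $\overline S$.
Our algorithm first applies Lemma~\ref{lem:order-one}.  For $j=2,\dots,k-1$ in
turn, it then probes a complete family of order $j$, and it stops at the first
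set returned.  By Lemma~\ref{lem:probe}, it finds a $\sigma$-separation of
minimum order if that order is less than $k$.  It remains to choose small
complete families.

\subsection{Tutte connectivity}

Let $\sigma=|\cdot|$, and fix an ordering of $E$.

\begin{lemma}\label{lem:guesses}
Let $2\le j\le n/2$.  Consider the guesses $(T,Z)$ in which $T$ is any
$(j-2)$-set and $Z$ is a $j$-subset of the first $j+1$ elements outside $T$.
These $(j+1)\binom n{j-2}$ guesses form a complete family.
\end{lemma}

\begin{proof}
Let $S$ be a separation of order $j$, and let $F$ consist of the first $2j-1$
elements.  Replacing $S$ by $\overline S$ if necessary, assume that
$|S\cap F|\le j-1$.  Choose a $(j-2)$-set $T\subseteq S$ with as many elements
of $F$ as possible.  The first $j+1$ elements outside $T$ lie in $F$, and at
most one of them lies in $S$.  So $j$ of them avoid $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 1]
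For $2\le j\le k-1\le n/2$, we have
\[
    \binom n{j-2}=\binom nj\,\frac{j(j-1)}{(n-j+2)(n-j+1)}
    \le\frac{4j^2}{n^2}\binom nj .
\]
By Lemmas~\ref{lem:probe} and~\ref{lem:guesses}, order $j$ therefore costs
$O\bigl(j^4\binom nj\bigr)$ queries and time.  Order one costs
$O(n^2)=O\bigl(\binom n2\bigr)$.  Since $\binom nj\le\binom n{k-1}$ in this
range, the total is $O\bigl(k^5\binom n{k-1}\bigr)$.
\end{proof}

\begin{remark}
For $k=3$ we always have $T=\emptyset$, so no augmentation occurs.  If $M$ is
given by a standard representation $[\,I\mid Q\,]$ over any field, each test
then asks whether an entry or a $2\times2$ minor of $Q$ vanishes.  Thus
$3$-connectivity can be decided with $O(n^2)$ field operations.
\end{remark}

\subsection{The lower bound}

We hide one short circuit in a uniform matroid.  Instances of this kind are
standard for oracle lower bounds; see~\cite{JK82}.

\begin{proof}[Proof of Theorem~\ref{thm:main}, part 2]
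Put $\ell\coloneqq k-1$, so that $n\ge2\ell$.  In the uniform matroid
$U_{\ell,n}$, a set $X$ with $|X|\le n/2$ has $\lambda(X)=\min\{|X|,\ell\}$.
Hence $U_{\ell,n}$ is $k$-connected.

For an $\ell$-set $C$, let $M_C$ be the paving matroid whose independent sets
are all sets of size at most $\ell$ other than $C$.  Its rank function differs
from that of $U_{\ell,n}$ only at $C$, where it equals $\ell-1$.  Thus
$\lambda(C)=\ell-1$ in $M_C$, and $C$ is a separation of order $\ell<k$.

Run an algorithm with at most $q$ rank queries on $U_{\ell,n}$.  Some $\ell$-set
$C$ is queried with probability at most $q/\binom n\ell$.  With the same random
bits, the runs on $U_{\ell,n}$ and $M_C$ agree unless $C$ is queried.  The
probabilities of reporting $k$-connectivity on the two inputs must differ by at
least $1/3$.  Hence $q\ge\frac13\binom n\ell$.
\end{proof}

\subsection{Vertical and cyclic connectivity}

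\begin{theorem}\label{thm:vertical}
For every fixed $k\ge3$, vertical and cyclic $k$-connectivity can be tested
deterministically with $O(n^{k-1})$ independence queries and time.  Both require
$\Omega(n^{k-1})$ queries, even with bounded-error randomization and a rank
oracle.
\end{theorem}

\begin{proof}
Let $\sigma\in\{r,r^*\}$ and $2\le j<k$.  Compute a $\sigma$-independent set $F$
of size $\min\{\sigma(E),2j-1\}$.  Take all guesses $(T,Z)$ with
$|(T\cup Z)\setminus F|\le j-2$.  There are $O(n^{j-2})$ of them, so the upper
bound follows once we show that this family is complete.

Let $S$ be a $\sigma$-separation of order $j$.  From
$j-1=\sigma(S)+\sigma(\overline S)-\sigma(E)$ we get $\sigma(E)\ge j+1$, and
hence $|F|\ge j+1$.  Put $a\coloneqq|F\cap S|$ and $b\coloneqq|F\setminus S|$.
By symmetry assume that $a\le b$, so $b\ge2$.  Both sides have $\sigma$-rank at
least $j$.  We can therefore extend subsets of $F\cap S$ and $F\setminus S$ to a
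guess $(T,Z)$ that fits $S$ and satisfies
\[
    |(T\cup Z)\setminus F|=\max\{j-2-a,0\}+\max\{j-b,0\}.
\]
Each of the two terms is at most $j-2$.  If both are positive, their sum is
$2j-2-|F|<j-2$.  So this guess belongs to the family.

For the lower bound, use $U_{\ell,n}$ and $M_C$ as above, with $n\ge2\ell+1$.
Every $\sigma$-separation is a separation, so $U_{\ell,n}$ is cyclically
$k$-connected.  By~\eqref{eq:lambda}, we have $\lambda(X)<r^*(X)$ exactly when
$X$ is dependent.  In $M_C$ both $C$ and $\overline C$ are dependent, so $C$ is
an $r^*$-separation of order $\ell$.  The previous argument now applies to
cyclic connectivity.  The vertical case follows by duality, since a rank query
to $M^*$ is equivalent to a rank query to $M$.
\end{proof}

%----------------------------------------------------------------

\section{Decomposing into 3-connected pieces}\label{sec:decomposition}

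Every connected matroid is an iterated $2$-sum of $3$-connected matroids.
Merging adjacent pieces that are both circuits or both cocircuits gives the
canonical decomposition of Cunningham and Edmonds~\cite{CE80}.  Running the
$3$-connectivity test once per split would cost $O(n^3)$ queries.  The bound in
terms of $\Delta$ in Theorem~\ref{thm:tight} lets us avoid this loss.

\begin{theorem}\label{thm:decomposition}
A connected matroid on $n$ elements can be decomposed by $2$-sums into
$3$-connected matroids, in polynomial time and with $O(n^2)$ independence
queries.
\end{theorem}

\paragraph{Pieces as minors.}
Fix a base $B$ of $M$ and find all its exchange pairs with $O(n^2)$ queries.
For $S\subseteq E$, let $M[S]$ be the minor obtained by contracting
$B\setminus S$ and deleting $\overline B\setminus S$.  A set $I\subseteq S$ is a
base of $M[S]$ if and only if $I\cup(B\setminus S)$ is a base of $M$.  So a base
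test in $M[S]$ costs one query, and the exchange pairs of its base $B\cap S$ are
already known.

We use the following standard facts~\cite[Sections~7.1 and~8.3]{Oxl11}.  Let $N$
be connected, and let $X$ be a separation of order two with complement $X'$.
Then $N$ is the $2$-sum of connected matroids $N_X$ on $X+p$ and $N_{X'}$ on
$X'+p$, where $N_X\setminus p=N|X$ and $N_X/p=N/X'$.  By~\eqref{eq:lambda},
subsets of $X$ have the same value of $\lambda$ in $N_X$ as in $N$.
Consequently, a separation of $N_X$ \emph{expands} to a separation of $N$ of the
same order when $p$ is replaced by $X'$.

\begin{lemma}\label{lem:pieces}
In this situation, suppose that $N=M[S]$.  Some $y\in X'$ forms an exchange
pair, in one order or the other, with an element of $X$.  For every such $y$,
the matroid $N_X$ is $M[X+y]$ with $y$ renamed $p$.
\end{lemma}

\begin{proof}
Such a $y$ exists by Lemma~\ref{lem:identity} with $T=\emptyset$, because
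$\lambda_N(X)>0$.  Every minor of $N$ on the ground set $X$ is a quotient of
$N|X$ and has $N/X'$ as a quotient.  The ranks of these two matroids differ by
$\lambda_N(X)=1$, so every such minor equals one of them.

The element $y$ is neither a loop nor a coloop of $M[X+y]$.  Its deletion and
its contraction therefore have different ranks, and must be $N|X$ and $N/X'$,
respectively.  These two minors determine $M[X+y]$, just as they determine
$N_X$.
\end{proof}

Thus splitting along a known separation needs no queries, and both resulting
matroids again have the form $M[S]$.

\begin{proof}[Proof of Theorem~\ref{thm:decomposition}]
We recursively process a connected minor $N=M[S]$ with $s\coloneqq|S|$ elements.
If $s\le3$, it is already $3$-connected.  Otherwise choose distinct $z,v\in S$.

Apply Theorem~\ref{thm:tight} to the $(\emptyset,\{z,v\})$-frame
$(B\cap S,S\setminus B)$, whose exchange graph is known.  Since $N$ is
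connected, $A=\emptyset$.  We obtain the maximal subsets $X_1,\dots,X_m$ of
$S-z-v$ with $\lambda_N=1$, and they partition $S-z-v$.  Split off every $X_a$
with $|X_a|\ge2$, and recurse on the resulting matroid with $|X_a|+1$ elements.

The remaining matroid $N_0$ is connected and has $m+2$ elements.  Every
separation of order two in $N_0$ separates $v$ from $z$.  Otherwise its side
avoiding both would expand to a tight set properly containing some $X_a$.

Use Lemma~\ref{lem:augment} to obtain a $(\{v\},\{z\})$-frame of $N_0$, and build
its exchange graph with $O(m^2)$ queries.  Consider the sets $Y$ with $v\in Y$,
$z\notin Y$, and $\lambda_{N_0}(Y)=1$.  By Lemma~\ref{lem:identity}, they are
exactly those for which no arc enters $Y-v$.  A topological order of the strong
components therefore gives a maximal chain
\[
    \{v\}=Y_0\subset Y_1\subset\dots\subset Y_q=E(N_0)-z
\]
of such sets.  Split $N_0$ along $Y_1,\dots,Y_{q-1}$.  The $a$-th piece consists
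of $Y_a\setminus Y_{a-1}$ and two elements standing for $Y_{a-1}$ and
$E(N_0)\setminus Y_a$.  A separation of order two in this piece would expand to
one of $N_0$, so it would separate those two elements.  It would then give a set
with $\lambda_{N_0}=1$ strictly between $Y_{a-1}$ and $Y_a$, contrary to
maximality.  Hence all these pieces are $3$-connected.

In this call, the parameter of Theorem~\ref{thm:tight} is
\[
    \Delta=s(s-2)-\sum_a|X_a|^2\le(s-1)^2-\sum_a|X_a|^2 .
\]
Taking one element from each $X_a$ shows that $\Delta\ge m(m+1)$.  So the call
makes at most $c\Delta$ queries outside its recursive calls, for an absolute
constant $c$.  By induction, the recursive call for $X_a$ makes at most
$c|X_a|^2$ queries.  The total is therefore at most $c(s-1)^2$.  There are at
most $n$ calls, and each takes polynomial time.
\end{proof}

%----------------------------------------------------------------

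\end{document}
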